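\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\hy}{\mathbb{H}^n}
\newcommand{\hp}{\mathbb{H}^n_*}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\n}{\nabla}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hs}{\hat{s}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Pairs of Killing spinors and rigidity]{Pairs of Killing spinors and
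rigidity for asymptotically locally hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Andersson--Dahl scalar curvature rigidity theorem
for spin manifolds with an asymptotically locally hyperbolic end. One invariant
spinor at infinity yields two Killing spinors with opposite Killing numbers.
Their inner product is a non-zero constant, and this forces the sum of their
squared lengths to be a multiple of the hyperbolic cosine of a distance
function. The classification of manifolds with imaginary Killing spinors is not
used, and no curvature estimates are needed on the end. The original hypotheses
on second derivatives of the metric and on boundedness of the scalar curvature
play no part.
\end{abstract}

\maketitle

{\small
\tableofcontents
}

\section{Introduction}
\label{sec:intro}

Consider a complete connected spin manifold $(M,g)$, of dimension $n\geq 3$,
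whose scalar curvature satisfies $s\geq -n(n-1)$. Suppose that one end of $M$
is asymptotically locally hyperbolic (ALH), that is, modelled on $\hy/\Gamma$
for a finite group $\Gamma$ of rotations, see section \ref{sec:ALH}. The spin
structure on this end is described by a lift $\tG\subset\Spin(n)$ of $\Gamma$.
Andersson and Dahl \cite[Section 4.3]{AD} showed that if $\tG$ has a non-zero
fixed spinor, then $\Gamma$ is trivial and $M$ is hyperbolic space. The purpose
of this paper is to give a simpler proof of their theorem.

The case $\Gamma=\{1\}$ goes back to Min-Oo \cite{MinOo}, who used the method
of Witten \cite{Witten}. It has since become part of the hyperbolic positive
mass theorem of Wang \cite{Wang} and Chru\'sciel and Herzlich \cite{CH}, which
Chai and Wan \cite{CW} extended to spin manifolds with arbitrary further ends.
For results without a spin assumption, again with a sphere at infinity, see
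\cite{ACG,HJM,HKLZ}. When $\Gamma$ is trivial, Witten's method produces a full
basis of Killing spinors, from which one reads off that the curvature is
constant.

For general $\Gamma$ only the invariant spinors are available, and these do not
form a basis. The proof in \cite{AD} therefore has three stages. First a single
Killing spinor is constructed, using the Lax--Milgram theorem and an analysis
of boundary integrals. Next the classification of Baum
\cite{Baum:odd,Baum:complete} is invoked to write $M$ as a warped product.
Finally the fibre is shown to be flat by comparing curvature tensors on the
end, which requires control of two derivatives of the metric.

Our observation is that the last two stages can be avoided by running the first
one for both signs of the Killing number. The same invariant spinor then gives
solutions $\psi_+,\psi_-$ of $\n_X\psi_\pm=\pm\frac{\bfi}{2}X\cdot\psi_\pm$.
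The product $\la\psi_+,\psi_-\ra$ is constant on $M$, and a look at the end
shows that it is not zero. The function $V=|\psi_+|^2+|\psi_-|^2$ thus
satisfies
\[
\Hess V=Vg,\qquad V\geq 2|\la\psi_+,\psi_-\ra|=\text{const}>0 .
\]
Such a function has a minimum, and in polar coordinates about the minimum the
metric is $dt^2+\sinh^2 t\,g_{S^{n-1}}$. We also shorten the first stage. All
corrections to the model spinors are taken with compact support until the last
step, so that no boundary integrals have to be analysed.

The individual tools are known. The Killing connection, the model spinors and
their transfer to the end are as in \cite{AD}. The characterization of $\hy$ by
the equation $\Hess V=Vg$ is due to Tashiro \cite{Tashiro} and Kanai
\cite{Kanai}. The result closest to our Proposition \ref{prop:pair} is Baum's
theorem \cite{Baum:odd} that a Killing spinor of so-called type II occurs only
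on $\hy$, which rests on the same equation. Pairs $(\psi_+,\psi_-)$ are
sections of the doubled spinor bundle of the spacetime approach, as in
\cite{MinOo,CW}, and their product comes from the familiar Lorentz invariant
form on that bundle. Related conserved quantities are studied by Hirsch and
Zhang \cite{HZ}. Our analytic lemmas are forms of Gaffney's Stokes theorem
\cite{Gaffney} and of the essential self-adjointness of the Dirac operator
\cite{Wolf,Chernoff}. What we have not found in the literature is the use of
the constant product to bypass the classification and the curvature estimates.
All of the tools we need are proved below. Beyond basic Riemannian and spin
geometry, we quote only the formula $D^2=\n^*\n+s/4$ and the smoothness of weak
solutions of elliptic equations.

\medskip
\noindent{\bf Overview of this paper:}
Section \ref{sec:prelim} fixes the description of spinors on the end. Section
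\ref{sec:Killing} contains the key step, Proposition \ref{prop:pair}, followed
by the model spinors and the analysis of the Dirac operator. In section
\ref{sec:rigidity} we construct the Killing spinors, define ALH ends, and state
and prove the rigidity theorem, Theorem \ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(M,g)$ is a smooth connected Riemannian spin manifold without
boundary, of dimension $n\geq3$, with Dirac operator $D$. We write $\Sr$ for
the complex spinor module, and $c_1,\dots,c_n$ for the skew-Hermitian
endomorphisms by which the standard basis of $\mathbb{R}^n$ acts on it. Thus
$c_jc_k+c_kc_j=-2\delta_{jk}$. For $x\in\mathbb{R}^n$ we put
$c(x)=\sum_j x_jc_j$. With respect to an oriented orthonormal frame $\{e_j\}$,
a spinor field is an $\Sr$-valued function, $e_j$ acts as $c_j$, and
\begin{equation}\label{eq:spinconn}
\n_X\phi=X(\phi)+\frac14\sum_{k,l}\omega_{kl}(X)\,c_kc_l\phi,
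\qquad \omega_{kl}(X)=g(\n_Xe_k,e_l),
\end{equation}
see \cite[Theorem II.4.14]{LM}.

\subsection{Spinors on a quotient end}
\label{sec:quot}

We realize $\hy$ as the unit ball with the metric $g'=\rho^{-2}|dx|^2$, where
$\rho=\frac12(1-|x|^2)$, and use the orthonormal frame
$e'_j=\rho\,\partial_j$. The distance $r$ to the origin satisfies
$e^r=(1+|x|)/(1-|x|)$. Fix $r_0>0$ and set $\hp=\{r>r_0\}$.

Let $\Gamma\subset\SO(n)$ be a finite group which acts freely on $S^{n-1}$, and
let $E=\hp/\Gamma$. A \emph{lift} of $\Gamma$ is a subgroup
$\tG\subset\Spin(n)$ which projects bijectively onto $\Gamma$. Denote by
$\tilde\gamma$ the element over $\gamma$, so that
$c(\gamma x)\tilde\gamma=\tilde\gamma\,c(x)$. The lift defines the spin
structure $(\hp\times\Spin(n))/\tG$ on $(E,g')$. In the frame $\{e'_j\}$, its
spinor fields are the maps $\phi:\hp\to\Sr$ with
\begin{equation}\label{eq:equiv}
\phi(\gamma x)=\tilde\gamma\,\phi(x)\qquad\text{for all }\gamma\in\Gamma .
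\end{equation}

\subsection{Changing the metric}
\label{sec:compare}

Let $g$ be a second metric on $E$, and let $A$ be the positive $g$-symmetric
endomorphism with $g(AX,AY)=g'(X,Y)$. Then $A$ identifies the orthonormal frame
bundles of $g'$ and $g$, and hence their spin structures. Concretely, for the
spin structure defined by $\tG$, the spinor fields of $g$ are again the maps
satisfying \eqref{eq:equiv}, now read in the frame $e_j=Ae'_j$. The Hermitian
product is the same for both metrics. We mark the connection and the Clifford
multiplication of $g'$ by a prime, and set
\[
\eps=\bigl(|A-Id|^2+|\n'A|^2\bigr)^{1/2}.
\]

\begin{lemma}\label{lemma:compare}
If $A$ and $A^{-1}$ are bounded, there is a constant $C$ such that
\[
|\n_X\phi-\n'_X\phi|+|X\cdot\phi-X\cdot'\phi|\leq C\eps|\phi|
\]
for all spinor fields $\phi$ and unit vectors $X$.
\end{lemma}

\begin{proof}
Since $g=g'(A^{-1}\cdot,A^{-1}\cdot)$, we have $|\n'g|\leq C\eps$. By the
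Christoffel formula, the tensor $\n-\n'$ on $TE$ is then $O(\eps)$. Hence
\[
\n_Xe_k=A\n'_Xe'_k+(\n'_XA)e'_k+(\n_X-\n'_X)e_k=A\n'_Xe'_k+O(\eps).
\]
Taking the $g$-product with $e_l=Ae'_l$ gives
$\omega_{kl}(X)=\omega'_{kl}(X)+O(\eps)$, and \eqref{eq:spinconn} bounds the
first term. For the second, note that $X\cdot\phi=(A^{-1}X)\cdot'\phi$.
\end{proof}

\section{Killing spinors}
\label{sec:Killing}

\subsection{The two Killing connections}

For $\lambda=\pm\bfi/2$ put
\[
\hn_X=\n_X-\lambda X\cdot{},\qquad
\hD=\sum_je_j\cdot\hn_{e_j}=D+n\lambda .
\]
A smooth spinor field with $\hn\psi=0$ is a \emph{Killing spinor} with Killing
number $\lambda$. We shall often use that, for a unit vector $X$, the
endomorphism $2\lambda X\cdot{}$ is Hermitian and has square one.

\subsection{Manifolds with a pair of Killing spinors}

The following proposition is the whole of the geometric part of the proof.

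\begin{prop}\label{prop:pair}
Let $M$ be complete and let $\psi_+,\psi_-$ be Killing spinors with Killing
numbers $\bfi/2$ and $-\bfi/2$. Then $\la\psi_+,\psi_-\ra$ is constant. If this
constant is not zero, $M$ is isometric to $\hy$.
\end{prop}

\begin{proof}
Along a unit speed geodesic $\sigma(t)$, the endomorphism
$J=\bfi\dot\sigma\cdot{}$ is parallel and Hermitian, $J^2=1$, and
$\n_{\dot\sigma}\psi_\pm=\pm\frac12J\psi_\pm$. Therefore
\[
\frac{d}{dt}\la\psi_+,\psi_-\ra=0,\qquad
\frac{d}{dt}|\psi_\pm|^2=\pm\la J\psi_\pm,\psi_\pm\ra,\qquad
\frac{d^2}{dt^2}|\psi_\pm|^2=|\psi_\pm|^2 .
\]
So $\la\psi_+,\psi_-\ra$ is a constant $m$, and $V=|\psi_+|^2+|\psi_-|^2$
satisfies
\[
\Hess V=Vg,\qquad V\geq2|m| .
\]
Assume $m\neq0$ and fix $o\in M$. Taylor's formula along minimal geodesics
gives
\[
V(q)\geq V(o)-|dV(o)|\,d(o,q)+|m|\,d(o,q)^2 .
\]
By completeness $V$ attains its minimum at some point $p$, and we may scale so
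that $V(p)=1$.

On each unit speed geodesic $\sigma$ starting at $p$ we now have
$V(\sigma(t))=\cosh t$. Applied to minimal geodesics, this shows that
$V=\cosh d(p,\cdot)$. Applied to an arbitrary $\sigma$, it then shows that
$d(p,\sigma(t))=t$ for all $t\geq0$. Thus $p$ has no cut points, $\exp_p$ is a
diffeomorphism, and $g=dt^2+h_t$ in polar coordinates. Tangentially to the
distance spheres, the equation $\Hess V=Vg$ reads
\[
\tfrac12\sinh t\;\partial_th_t=\cosh t\;h_t .
\]
Hence $h_t/\sinh^2t$ does not depend on $t$. Letting $t\to0$, we see that it is
the round metric of the unit sphere.
\end{proof}

Hyperbolic space itself carries such pairs. The formula for the individual
spinors is well known, see \cite{Baum:complete,AD}.

\begin{prop}\label{prop:model}
Let $u\in\Sr$ have length one. In the frame $\{e'_j\}$, the fields
\[
\phi_\pm(x)=(2\rho)^{-1/2}\bigl(1\pm\bfi\,c(x)\bigr)u
\]
are Killing spinors on $\hy$ with Killing numbers $\pm\bfi/2$, and
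\begin{equation}\label{eq:model}
\la\phi_+,\phi_-\ra=1,\qquad |\phi_\pm|^2\leq e^r .
\end{equation}
If $u$ is fixed by $\tG$, both fields descend to $\hp/\Gamma$.
\end{prop}

\begin{proof}
The connection forms of the frame are
$\omega'_{kl}(e'_j)=x_k\delta_{jl}-x_l\delta_{jk}$, so \eqref{eq:spinconn}
becomes $\n'_{e'_j}=\rho\,\partial_j-\frac12(c_jc(x)+x_j)$. Put
$\kappa=\pm\bfi$. Using $\rho\,\partial_j\rho^{-1/2}=\frac12x_j\rho^{-1/2}$ and
$c(x)^2=-|x|^2$, we get
\begin{align*}
(2\rho)^{1/2}\,\n'_{e'_j}\phi_\pm
&=\kappa\rho\,c_ju-\tfrac12c_jc(x)\bigl(1+\kappa c(x)\bigr)u\\
&=\tfrac12c_j\bigl(\kappa-c(x)\bigr)u
=\tfrac{\kappa}{2}\,c_j\bigl(1+\kappa c(x)\bigr)u ,
\end{align*}
which is the Killing equation. Since $\bfi\,c(x)$ is Hermitian with square
$|x|^2$, we have $\la\phi_+,\phi_-\ra=(1-|x|^2)/(2\rho)=1$ and
$|\phi_\pm|^2\leq(1+|x|)^2/(2\rho)=e^r$. Finally, if $\tilde\gamma u=u$, then
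$c(\gamma x)u=\tilde\gamma\,c(x)u$, and \eqref{eq:equiv} follows.
\end{proof}

\subsection{The Lichnerowicz identity}

Fix $\lambda=\pm\bfi/2$ and write $\hs=s+n(n-1)$. To a smooth spinor field
$\phi$ we attach the real one-forms
\[
w_\phi(X)=\la\lambda X\cdot\phi,\phi\ra,\qquad
\beta_\phi(X)=\Real\la\n_X\phi+X\cdot D\phi,\phi\ra .
\]
Differentiating, and using $D^2=\n^*\n+s/4$ \cite[Theorem II.8.8]{LM}, gives
\begin{equation}\label{eq:div}
\Div w_\phi=2\Real\la\lambda D\phi,\phi\ra,\qquad
\Div\beta_\phi=|\n\phi|^2-|D\phi|^2+\frac s4|\phi|^2 .
\end{equation}
Expanding the squares, we also have
\begin{align}
|\hn\phi|^2&=|\n\phi|^2-\Div w_\phi+\frac n4|\phi|^2,\notag\\
|\hD\phi|^2&=|D\phi|^2-n\Div w_\phi+\frac{n^2}4|\phi|^2 .\label{eq:Dsquare}
\end{align}
Consequently the one-form $\alpha_\phi=\beta_\phi+(n-1)w_\phi$, which is given
by $\alpha_\phi(X)=\Real\la\hn_X\phi+X\cdot\hD\phi,\phi\ra$, satisfies
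\begin{equation}\label{eq:lich}
\Div\alpha_\phi=|\hn\phi|^2-|\hD\phi|^2+\frac{\hs}{4}|\phi|^2,\qquad
|\alpha_\phi|\leq(1+\sqrt n)\,|\phi|\,|\hn\phi| .
\end{equation}

\subsection{Two analytic facts}

In this subsection $M$ is complete, and no assumption is made on its curvature.
We write $\|\cdot\|$ for the $L^2$ norm, and $C_0^\infty$ for the space of
smooth spinor fields with compact support.

\begin{lemma}\label{lemma:stokes}
Let $\alpha$ be a smooth one-form with $|\alpha|\in L^1(M)$, and let
$F,G\geq0$ be continuous functions with $F\leq G+\Div\alpha$. Then
$\int_MF\leq\int_MG$.
\end{lemma}

\begin{proof}
Fix $o\in M$. The Lipschitz functions
$\chi_k=\min\{1,\max\{0,2-d(o,\cdot)/k\}\}$ have compact support, increase to
$1$, and satisfy $|d\chi_k|\leq1/k$. Integration by parts gives
$\int_M\chi_kF\leq\int_MG+\frac1k\int_M|\alpha|$. Now let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:dense}
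We have $\|\hD\xi\|\geq\frac n2\|\xi\|$ for all $\xi\in C_0^\infty$, and
$\hD(C_0^\infty)$ is dense in $L^2$.
\end{prop}

\begin{proof}
The inequality follows on integrating \eqref{eq:Dsquare}. If $a\in L^2$ is
orthogonal to $\hD(C_0^\infty)$, then $Da=n\lambda a$ weakly, so $a$ is smooth.
By \eqref{eq:div} we have $\frac n2|a|^2=\Div(-w_a)$, while
$|w_a|\leq\frac12|a|^2$ is integrable. Lemma \ref{lemma:stokes} with $G=0$
gives $a=0$.
\end{proof}

\section{Rigidity for ALH manifolds}
\label{sec:rigidity}

\subsection{From asymptotic Killing spinors to Killing spinors}

Witten's argument takes the following form, for either value of $\lambda$. The
second integrability condition expresses the vanishing of the mass.

\begin{lemma}\label{lemma:witten}
Let $M$ be complete with $\hs\geq0$, and let $\phi$ be a smooth spinor field
such that $|\hn\phi|^2$ and $|\phi|\,|\hn\phi|$ are integrable. Then there is a
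smooth spinor field $\psi$ with $\hn\psi=0$ and $\psi-\phi\in L^2$.
\end{lemma}

\begin{proof}
Since $\hD\phi\in L^2$, Proposition \ref{prop:dense} provides
$\xi_j\in C_0^\infty$ with $\hD\xi_j\to-\hD\phi$ in $L^2$. By the inequality in
the same proposition, the $\xi_j$ converge in $L^2$ to some $\xi$. The one-form
$\alpha_{\phi+\xi_j}$ agrees with $\alpha_\phi$ outside a compact set, so it is
integrable. Now \eqref{eq:lich}, $\hs\geq0$ and Lemma \ref{lemma:stokes} give
\[
\|\hn(\phi+\xi_j)\|\leq\|\hD(\phi+\xi_j)\|\longrightarrow0 .
\]
Thus $\psi=\phi+\xi$ satisfies $\hn\psi=0$ in the sense of distributions. In
particular $\hD\psi=0$, so $\psi$ is smooth.
\end{proof}

\subsection{Asymptotically locally hyperbolic ends}
\label{sec:ALH}

By an end of $M$ with group $\Gamma$ we mean an open subset $E\subset M$,
identified with $\hp/\Gamma$, such that $\{r\geq t\}$ is closed in $M$ for
every $t>r_0$. Nothing is assumed about the rest of $M$, which may have other
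ends. The notation of section \ref{sec:compare} applies to $g|_E$.

\begin{definition}\label{def:ALH}
The end $E$ is asymptotically locally hyperbolic if $A$ and $A^{-1}$ are
bounded on $E$ and
\begin{equation}\label{eq:decay}
\int_E(\eps+\eps^2)\,e^r\,d\vol(g)<\infty .
\end{equation}
\end{definition}

\begin{remark}
These are the first two of the three conditions imposed in
\cite[Section 4.2]{AD}. There $r$ is measured from a fixed point of $M$, which
changes it only by a bounded amount. We do not need the third condition,
$|{\n'}^2A|\in L^1$, nor the standing assumption of \cite{AD} that $\hs$ is
bounded.
\end{remark}

\subsection{The rigidity theorem}

\begin{thm}[Andersson--Dahl]\label{thm:main}
Let $(M,g)$ be a complete connected spin manifold of dimension $n\geq3$ with
$s\geq-n(n-1)$, and let $E$ be an asymptotically locally hyperbolic end of $M$
with group $\Gamma$. Assume that the spin structure induced on $E$ is
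equivalent to the one defined by a lift $\tG$ which has a non-zero fixed vector
in $\Sr$. Then $M$ is isometric to $\hy$, and $\Gamma$ is trivial.
\end{thm}

\begin{proof}
Choose a unit vector $u\in\Sr$ fixed by $\tG$, and regard the fields $\phi_\pm$
of Proposition \ref{prop:model} as spinors for $g$ on $E$. They satisfy the
Killing equations of $g'$. So, with $\lambda=\pm\bfi/2$, Lemma
\ref{lemma:compare} and \eqref{eq:model} give
\[
|\hn\phi_\pm|^2\leq C\eps^2e^r,\qquad
|\phi_\pm|\,|\hn\phi_\pm|\leq C\eps\,e^r .
\]
Let $f$ be a smooth function on $M$ which vanishes outside $\{r\geq r_0+1\}$
and equals $1$ on $\{r\geq r_0+2\}$. By \eqref{eq:decay}, Lemma
\ref{lemma:witten} applies to $f\phi_\pm$. We obtain Killing spinors
\[
\psi_\pm=f\phi_\pm+\xi_\pm,\qquad \xi_\pm\in L^2,
\]
on $M$, with Killing numbers $\pm\bfi/2$.

Suppose that the constant $\la\psi_+,\psi_-\ra$ were zero, and put
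$\eta=|\xi_+|+|\xi_-|$. On $\{r\geq r_0+2\}$, \eqref{eq:model} would give
\[
1=\bigl|\la\psi_+,\psi_-\ra-\la\phi_+,\phi_-\ra\bigr|\leq e^{r/2}\eta+\eta^2,
\]
and hence $\eta\geq\frac12e^{-r/2}$. This contradicts $\eta\in L^2$, because
$d\vol(g)$ is comparable to $\sinh^{n-1}r\,dr\,d\vol(S^{n-1}/\Gamma)$. So the
constant is not zero, and $M$ is isometric to $\hy$ by Proposition
\ref{prop:pair}.

It remains to see that $\Gamma$ is trivial, which holds because $\hy$ is simply
connected at infinity. For $t>r_0$ the set $E_t=\{r>t\}$ has fundamental group
$\Gamma$. Fix $t$, and let $U$ be the complement in $M=\hy$ of a closed ball
containing the compact set $\partial E_t$. Then $U$ is connected and simply
connected, since $n\geq3$. The function $r$ is bounded on the intersection of
$E$ with the ball, so $E_{t'}\subset U$ for some $t'>t$. As $U$ meets $E_t$ and
avoids its boundary, $U\subset E_t$. The isomorphism
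$\pi_1(E_{t'})\to\pi_1(E_t)$ therefore factors through $\pi_1(U)=\{1\}$.
\end{proof}

\end{document}
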